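\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Batch erasure and downward deviations]
{Batch erasure and a short proof of the downward-deviation bound
for maximum local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zheng found the sharp lower bound on the probability that the maximum
local time of discrete-time simple random walk on $\mathbb Z^d$, $d\ge3$, is
atypically small. We give a short, self-contained proof of their theorem.
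Erasing excursions in batches of $m$ turns the walk into a path that visits no
site more than $m$ times. A union bound compares the law of this path with that
of the walk, and H\"older's inequality completes the argument. The resulting
bound holds whenever the time and the threshold both tend to infinity, at any
relative speed.
\end{abstract}

\maketitle

\section{Introduction}

A transient random walk visits each site finitely often, but a long trajectory
still contains a few sites with many visits. Let $(S_n)_{n\ge0}$ be simple
random walk on $\mathbb Z^d$, $d\ge3$, started at the origin. Its local times
and their maximum are
\[
\xi(n,x):=\#\{0\le k\le n:S_k=x\},
\qquad
\xi^*(n):=\max_{x\in\mathbb Z^d}\xi(n,x).
\]
We write
\[
\gamma:=\mathbb P(S_k\ne0\text{ for every }k\ge1)\in(0,1),
\qquad q:=1-\gamma,
\qquad \alpha:=-\frac1{\log q}.
\]
Erd\H{o}s and Taylor~\cite{ET} showed that $\xi^*(n)/\log n\to\alpha$ almost
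surely.

How likely is it that $\xi^*(n)$ stays at or below a smaller level $m$? In $n$
steps the walk discovers about $\gamma n$ sites, and it returns to each of them
at least $m$ times with probability $q^m$. If these events were independent, the
answer would be about $\exp\{-\gamma nq^m\}$. Li and Zheng confirmed this
prediction for $m$ of order $\log n$. In~\cite{LZ1} they proved the upper bound,
together with both bounds for the analogous problem in continuous time. The
lower bound in discrete time is the main theorem of their second
paper~\cite{LZ2}, where it is derived from a detailed theory of loop-pruned
random walk. That is the only earlier proof known to us. The purpose of this
note is to give an elementary one, which uses no result from either paper.

\subsection{Main results}

The theorem to be proved is the following.

\begin{theorem}[{Li and Zheng~\cite[Theorem~1.1]{LZ2}}]\label{thm:main}
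Fix $d\ge3$, $\beta\in(0,1]$ and $u\in\mathbb R$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\mathbb P\bigl(\xi^*(n)\le\beta\alpha\log n+u\bigr)
\ge
\exp\Bigl\{-(1+o(1))\,\gamma\,n\,
(1-\gamma)^{\lfloor\beta\alpha\log n+u\rfloor}\Bigr\}.
\end{equation}
\end{theorem}

The reverse inequality is \cite[Theorem~1.2]{LZ1}, so \eqref{eq:main} is sharp.
Our argument needs no relation between the time and the threshold, and gives a
uniform statement.

\begin{theorem}\label{thm:uniform}
Fix $d\ge3$. For every $\varepsilon>0$ there is $N=N(d,\varepsilon)$ such that,
for all integers $m,n\ge N$,
\begin{equation}\label{eq:uniform}
\mathbb P\bigl(\xi^*(n)\le m\bigr)
\ge\exp\bigl\{-(1+\varepsilon)\,\gamma\,n\,q^m\bigr\}.
\end{equation}
\end{theorem}

Both theorems come from one inequality, valid at all times and all thresholds.
Let $R_n:=\#\{S_0,\dots,S_n\}$ be the size of the range.

\begin{proposition}\label{prop:key}
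For all integers $m\ge1$ and $n\ge0$,
\begin{equation}\label{eq:key}
\mathbb E\Bigl[(1-q^m)^{-R_n}\,\mathbf 1\{\xi^*(n)\le m\}\Bigr]\ge1.
\end{equation}
\end{proposition}

\subsection{Batch erasure and the idea of the proof}

We first recall the approach of~\cite{LZ2}. A finite family of simple loops is
pruned from the walk, so that the remaining path is likely to have small local
times. The loops are then restored in order, and those that would break the
constraint are forbidden. Carrying this out requires a tree encoding of the
pruned loops, a conditioned measure under which the forbidden insertions are
rare, and an exponential mixing theorem that relates the clock of the pruned
path to that of the walk.

We keep the idea of deleting loops, but use another rule. Whenever the retained
path reaches a new site, we count the future returns of the walk to that site
and erase the largest possible multiple of $m$ excursions. The resulting path
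$S'$ \emph{always} visits each site at most $m$ times. The loops that can be
erased at a new site have total weight $1+q^m+q^{2m}+\cdots=(1-q^m)^{-1}$.
Consequently, the law of the first $n$ steps of $S'$ has density at most
$(1-q^m)^{-R_n}$ with respect to the law of the first $n$ steps of $S$. This
is~\eqref{eq:key}. The time that the walk needs to produce these $n$ steps
never enters, so there are no clocks to compare. Finally, H\"older's inequality
lets us replace $R_n$ by $(1+o(1))\gamma n$.

For $m=1$ our rule is Lawler's loop erasure~\cite{Law}, and the comparison of
weights is the simplest case of the method of loop erasure and restoration of
Hara, Slade and Sokal~\cite[Sections~2.2--2.3]{HSS}. In that case
\eqref{eq:key} recovers their bound $\mu\ge2d\gamma$ on the connective constant
$\mu$ of self-avoiding walk. What we add to their method is to erase in batches
of $m$, which produces the factor $q^m$ in \eqref{eq:uniform}, and to erase only
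at first visits, which produces the factor $\gamma$.

\begin{remark}\label{rem:general}
The proofs use only that the increments are independent and identically
distributed and that $0<\gamma<1$. Theorem~\ref{thm:uniform} therefore holds for
every random walk on $\mathbb Z^d$ with $0<\gamma<1$, with $N$ depending on the
step distribution. No symmetry, moment or finite-range assumption is needed.
The theorem also contains the moderate-deviation lower bound mentioned in
\cite[Remark~1.2]{LZ2}, where $m=\lfloor\alpha\log n-a_n\rfloor$ with
$a_n\to\infty$ and $a_n=o(\log n)$.
\end{remark}

\subsection{Organization}

Section~\ref{sec:erasure} defines batch erasure for a deterministic path.
Section~\ref{sec:srw} applies it to the walk and proves
Proposition~\ref{prop:key}. Theorems~\ref{thm:main} and~\ref{thm:uniform} are
deduced in Section~\ref{sec:proof}.

\section{Batch-erased decomposition}\label{sec:erasure}

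\subsection{Definitions}

Fix an integer $m\ge1$. A \emph{path} is a finite or infinite sequence
$\eta=(\eta_0,\eta_1,\dots)$ of sites in which consecutive terms are neighbors.
We write $|\eta|$ for its number of steps and $\eta[a,b]$ for
$(\eta_a,\dots,\eta_b)$. An index $i$ is \emph{fresh} for $\eta$ if
$\eta_i\notin\{\eta_0,\dots,\eta_{i-1}\}$. The number $R(\eta)$ of fresh indices
equals the number of distinct sites of $\eta$.

For $x\in\mathbb Z^d$ and $k\ge0$, let $\mathcal L_k(x)$ be the set of finite
paths that start and end at $x$ and visit $x$ exactly $k+1$ times. Such a path
consists of $k$ excursions from $x$. In particular, $\mathcal L_0(x)$ contains
only the zero-step path $(x)$.

\begin{definition}[Batch erasure]\label{def:erasure}
Let $s$ be an infinite path that visits each site finitely often. We construct
times $0=a_0\le b_0<a_1\le b_1<\cdots$ and sites $s'_0,s'_1,\dots$ recursively.
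Given $a_i$, put $s'_i:=s_{a_i}$ and define $b_i$ as follows.
\begin{enumerate}
\item[(i)] If $s'_i\in\{s'_0,\dots,s'_{i-1}\}$, put $b_i:=a_i$.
\item[(ii)] Otherwise, let $k_i:=\#\{t>a_i:s_t=s'_i\}$, and let $b_i$ be the
time of the $(m\lfloor k_i/m\rfloor)$-th visit of $s$ to $s'_i$ strictly after
time $a_i$. If $k_i<m$, this means $b_i:=a_i$.
\end{enumerate}
Then put $a_{i+1}:=b_i+1$. We call $s'=(s'_i)_{i\ge0}$ the
\emph{batch erasure} of $s$.
\end{definition}

In both cases $s_{b_i}=s'_i$. Hence $(s'_i,s'_{i+1})=(s_{b_i},s_{b_i+1})$ is a
step of $s$, and $s'$ is an infinite path starting at $s_0$. Case~(ii) occurs
exactly when $i$ is fresh for the \emph{retained} path $s'$. Visits of $s$ inside
previously erased loops play no role in this test.

\subsection{The retained path and the erased loops}

We need one property of $s'$ and one property of the loops $s[a_i,b_i]$.

\begin{lemma}\label{lem:cap}
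The path $s'$ visits each site at most $m$ times.
\end{lemma}

\begin{proof}
Suppose that $s'$ first visits $x$ at index $i$. Then case~(ii) applies, so $s$
visits $x$ exactly $k_i-m\lfloor k_i/m\rfloor\le m-1$ times strictly after time
$b_i$. The later terms of $s'$ are the values of $s$ at the distinct times
$a_{i+1},a_{i+2},\dots$, all larger than $b_i$. At most $m-1$ of them equal $x$.
\end{proof}

For a path $\eta$ with $n$ steps and $0\le i\le n$, set
\[
\mathcal A_i(\eta):=
\begin{cases}
\bigcup_{j\ge0}\mathcal L_{jm}(\eta_i),&\text{if $i$ is fresh for $\eta$},\\[2pt]
\mathcal L_0(\eta_i),&\text{otherwise},
\end{cases}
\qquad
\mathcal A(\eta):=\prod_{i=0}^n\mathcal A_i(\eta).
\]
For $\omega=(\omega^0,\dots,\omega^n)\in\mathcal A(\eta)$, let
$\eta\oplus\omega$ be the finite path that runs through $\omega^0$, steps from
$\eta_0$ to $\eta_1$, runs through $\omega^1$, and so on, finishing with
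$\omega^n$.

\begin{lemma}\label{lem:restore}
If $s'[0,n]=\eta$, then $s$ has an initial segment of the form
$\eta\oplus\omega$ with $\omega\in\mathcal A(\eta)$.
\end{lemma}

\begin{proof}
Take $\omega^i:=s[a_i,b_i]$. An index $i\le n$ is fresh for $s'$ if and only if
it is fresh for $\eta$, so $\omega^i\in\mathcal A_i(\eta)$ by
Definition~\ref{def:erasure}. Since $a_0=0$ and $a_{i+1}=b_i+1$, we have
$s[0,b_n]=\eta\oplus\omega$.
\end{proof}

\section{Batch erasure of simple random walk}\label{sec:srw}

By transience, the batch erasure $S'$ of $S$ is almost surely well defined. For
a finite path $\eta$, let $p(\eta):=(2d)^{-|\eta|}$ be the probability that the
walk started at $\eta_0$ begins with $\eta$. The following lemma compares the
laws of $S'$ and $S$.

\begin{lemma}\label{lem:density}
For every path $\eta$ with $n$ steps and $\eta_0=0$,
\[
\mathbb P\bigl(S'[0,n]=\eta\bigr)\le p(\eta)\,(1-q^m)^{-R(\eta)}.
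\]
\end{lemma}

\begin{proof}
The walk started at $x$ returns to $x$ at least $k$ times if and only if it
begins with an element of $\mathcal L_k(x)$, and this element is then unique. By
the strong Markov property, $\sum_{\ell\in\mathcal L_k(x)}p(\ell)=q^k$. Summing
over $k\in\{0,m,2m,\dots\}$, we get
\begin{equation}\label{eq:weights}
\sum_{\ell\in\mathcal A_i(\eta)}p(\ell)=
\begin{cases}
(1-q^m)^{-1},&\text{if $i$ is fresh for $\eta$},\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
The steps of $\eta\oplus\omega$ are those of $\eta$ together with those of
$\omega^0,\dots,\omega^n$, so $p(\eta\oplus\omega)=p(\eta)\prod_ip(\omega^i)$.
Lemma~\ref{lem:restore} and a union bound over the countable, deterministic set
$\mathcal A(\eta)$ give
\[
\mathbb P\bigl(S'[0,n]=\eta\bigr)
\le\sum_{\omega\in\mathcal A(\eta)}p(\eta\oplus\omega)
=p(\eta)\prod_{i=0}^n\ \sum_{\ell\in\mathcal A_i(\eta)}p(\ell)
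\overset{\eqref{eq:weights}}{=}p(\eta)\,(1-q^m)^{-R(\eta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\mathcal G$ be the set of $n$-step paths from the origin that visit each
site at most $m$ times. By Lemma~\ref{lem:cap}, $S'[0,n]\in\mathcal G$ almost
surely. Lemma~\ref{lem:density} now yields
\[
1=\sum_{\eta\in\mathcal G}\mathbb P\bigl(S'[0,n]=\eta\bigr)
\le\sum_{\eta\in\mathcal G}p(\eta)\,(1-q^m)^{-R(\eta)}
=\mathbb E\Bigl[(1-q^m)^{-R_n}\,\mathbf 1\{\xi^*(n)\le m\}\Bigr].\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{sec:proof}

\subsection{Reduction to an estimate on the range}

Inserting $R_n\le n+1$ into \eqref{eq:key} already gives
$\mathbb P(\xi^*(n)\le m)\ge(1-q^m)^{n+1}$. To gain the factor $\gamma$ in the
exponent, we use the following standard fact.

\begin{lemma}\label{lem:range}
For every $\delta>0$ there exist $t>0$ and $n_0$ such that
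\[
\mathbb E\bigl[e^{tR_n}\bigr]\le e^{(1+\delta)\gamma tn}
\qquad\text{for all }n\ge n_0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} assuming Lemma~\ref{lem:range}]
Take $t$ and $n_0$ from Lemma~\ref{lem:range} with $\delta=\varepsilon/2$, and
put $\lambda_m:=-\log(1-q^m)$. Let $n\ge n_0$, and let $m$ be large enough that
$\lambda_m<t$. Write $A:=\{\xi^*(n)\le m\}$. By Proposition~\ref{prop:key} and
H\"older's inequality with exponents $t/\lambda_m$ and $t/(t-\lambda_m)$,
\[
1\le\mathbb E\bigl[e^{\lambda_mR_n}\mathbf 1_A\bigr]
\le\mathbb E\bigl[e^{tR_n}\bigr]^{\lambda_m/t}\,\mathbb P(A)^{1-\lambda_m/t}
\le e^{(1+\delta)\gamma\lambda_mn}\,\mathbb P(A)^{1-\lambda_m/t}.
\]
Therefore
\[
\mathbb P(A)\ge
\exp\Bigl\{-(1+\delta)\,\gamma\,n\,\frac{\lambda_m}{1-\lambda_m/t}\Bigr\}.
\]
The last fraction does not depend on $n$, and its ratio to $q^m$ tends to $1$ as
$m\to\infty$. Since $\delta<\varepsilon$, we obtain \eqref{eq:uniform} for all
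$n\ge n_0$ and all $m$ above a constant depending only on $d$ and
$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m_n:=\lfloor\beta\alpha\log n+u\rfloor$. Local times are integers, so the
event in \eqref{eq:main} is $\{\xi^*(n)\le m_n\}$. Since $\beta>0$, we have
$m_n\to\infty$. Thus, for each $\varepsilon>0$, inequality \eqref{eq:uniform}
holds with $m=m_n$ for all large $n$. This is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:range}}

We combine the computation of the mean range, due to Dvoretzky and
Erd\H{o}s~\cite{DE}, with the usual subadditivity of the range. Much finer
results on upward deviations of $R_n$ can be found in Hamana and
Kesten~\cite{HK}.

\begin{proof}
Count each site of $\{S_0,\dots,S_{L-1}\}$ at its last visit before time $L$. By
the Markov property,
\[
\frac{\mathbb E[R_{L-1}]}{L}
=\frac1L\sum_{k=0}^{L-1}\mathbb P(S_j\ne0\text{ for all }1\le j\le k)
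\longrightarrow\gamma
\qquad\text{as }L\to\infty.
\]
Fix $L$ with $\mathbb E[R_{L-1}]<(1+\delta)\gamma L$, and let
$\psi(t):=\log\mathbb E[e^{tR_{L-1}}]$. As $R_{L-1}$ is bounded,
$\psi(t)/t\to\mathbb E[R_{L-1}]$ when $t\downarrow0$. We can therefore fix $t>0$
with $\psi(t)<(1+\delta)\gamma tL$.

The time blocks $\{jL,\dots,(j+1)L-1\}$, $0\le j\le\lfloor n/L\rfloor$, cover
$\{0,\dots,n\}$. The numbers of distinct sites visited during these blocks depend
on disjoint sets of increments, so they are independent copies of $R_{L-1}$.
Their sum is at least $R_n$. Hence
$\log\mathbb E[e^{tR_n}]\le(\lfloor n/L\rfloor+1)\psi(t)$, and
\[
\limsup_{n\to\infty}\frac1n\log\mathbb E\bigl[e^{tR_n}\bigr]
\le\frac{\psi(t)}L<(1+\delta)\gamma t.\qedhere
\]
\end{proof}

\end{document}
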